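\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{Exact discord and the thermal drift of the estimated critical point in the anisotropic $XY$-model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the laws that govern the finite temperature estimate of the critical point of the $XY$-model from its long-range quantum discord. We first use the Lee-Yang property to prove that a fixed measurement attains the discord for every pair of spins and every temperature, in a class of ferromagnets on arbitrary graphs. With the resulting closed formula we locate the peak in the derivative of the discord, whose displacement has so far been fitted to a power of the temperature $T$. At a fixed large separation $r$ the displacement is $K_rT^2\ln^2T$, with $K_r\sim2\pi^2r/[21\zeta(3)\gamma]$ for anisotropy $\gamma$. When $x=rT/\gamma\to\infty$ and $T\ln r\to0$ it is $T[\ln x+\frac12\ln\ln x+\frac12\ln(8/\pi)+o(1)]$. Finally, if $T\ln r$ has a positive limit, we show that the estimate converges to the coupling at which the gap equals that limit, and so misses the critical point.
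\end{abstract}
\maketitle

\section{Introduction}
A quantum phase transition is a property of a ground state, whereas measurements are made at non-zero temperature~\cite{book}. To locate a critical point one must extrapolate from data in which the singularity has been rounded, and this requires knowing how the rounded feature moves. The quantum discord (QD)~\cite{discord} of two spins is an attractive probe, since it survives at separations where their entanglement has vanished~\cite{maziero}.

For the $XY$-model the usual prescription is to take the extremum of the derivative of the QD with respect to the coupling $\lambda$~\cite{werlang,tomasello,cakmak}. Campbell, Richens, Lo Gullo, and Busch~\cite{campbell} applied it to spins a distance $r$ apart. They found that the estimated thermal critical point (ETCP) is well fitted by
\begin{equation}
\label{ansatz}
\lambda_{T_c}=1+\alpha T^\nu,
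\end{equation}
with exponents between $1.2$ and $1.5$ that depend on $r$ and on the anisotropy. Later comparisons of such estimators are also numerical~\cite{ribeiro}. On the analytic side, Huang~\cite{huang} obtained the large distance decay of the QD at $T=0$, after checking in that limit a criterion of Chen {\it et al.}~\cite{chen} for the optimal measurement. The thermal correlation length and amplitude of the spin correlations are known from Refs.~\cite{mccoy,sachdev}. To our knowledge no law for the ETCP has been derived. A derivation must deal with the optimization in the QD at all couplings and temperatures, and it needs asymptotics of the correlators that can be differentiated uniformly across the critical region.

Here we supply both. We show that the criterion of Ref.~\cite{chen} follows from the Lee-Yang property~\cite{suzuki}, which gives the QD in closed form well beyond the $XY$-model. We then replace Eq.~(\ref{ansatz}) by asymptotic laws with no fitted parameters. They show that the drift at fixed large $r$ is not a pure power, that it grows with the separation, and that the estimate fails when the separation is exponentially large in $1/T$.

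Section~\ref{prelim} fixes the model and the figures of merit, and Sec.~\ref{leeyang} identifies the optimal measurement. The laws for the ETCP are derived in Sec.~\ref{longrange}, using estimates on the correlators that are proved in Sec.~\ref{uniform}. Section~\ref{concl} contains our conclusions.

\section{Preliminaries}
\label{prelim}
\subsection{The Model}
For a fixed anisotropy $0<\gamma\le1$ we take
\begin{equation}
\label{XY}
\mathcal H=-\frac12\sum_i\left[\frac\lambda2\left((1+\gamma)\sigma_x^i\sigma_x^{i+1}+(1-\gamma)\sigma_y^i\sigma_y^{i+1}\right)+\sigma_z^i\right].
\end{equation}
The prefactor $1/2$ makes $T$ the temperature that appears in the correlation functions of Ref.~\cite{campbell}. With $\delta=\lambda-1$ and $z=e^{ik}$, the quasiparticle energy is $\varepsilon=|q(z)|$, where
\begin{gather}
q(z)=\tfrac{\lambda(1+\gamma)}2-z+\tfrac{\lambda(1-\gamma)}2z^2=q_0(1-az)(1-bz),\qquad |a|\ge|b|,\\
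\label{eps}
\varepsilon^2=\delta^2+\ell\,(1-\cos k),\qquad \ell=\lambda^2[1-\cos k+\gamma^2(1+\cos k)]-2\lambda\delta .
\end{gather}
Here $ab=(1-\gamma)/(1+\gamma)$, with $a>1$ for $\lambda<1$, $a=1$ at the critical point $\lambda=1$, and $|a|<1$ for $\lambda>1$. The two roots meet only at the factorization field $\lambda_f=(1-\gamma^2)^{-1/2}$. For $\lambda\ge1$ the gap $\Delta(\lambda)=\min_k\varepsilon$ is strictly increasing. It equals $\delta$ up to $\lambda=\lambda_f^2$, and $\gamma(\lambda^2-\lambda_f^2)^{1/2}$ beyond.

We write $f_n$ for the coefficient of $z^n$ in a function $f$ on the unit circle, and $D_r(f)=\det(f_{i-j})_{i,j=1}^r$. Let
\begin{equation}
\label{W}
W(t)=\frac{\tanh(\sqrt t/2T)}{\sqrt t}=\sum_{n\in\mathbb Z}\frac{2T}{t+T^2\omega_n^2},\qquad \omega_n=(2n+1)\pi,\qquad w=W(\varepsilon^2),\qquad\phi=qw .
\end{equation}
In the thermodynamic limit the state of two spins is fixed by~\cite{mccoy}
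\begin{equation}
\label{corr}
\begin{aligned}
m&=\langle\sigma_z\rangle=-\phi_1, & X&=\langle\sigma_x^0\sigma_x^r\rangle=D_r(\phi),\\
Z&=\langle\sigma_z^0\sigma_z^r\rangle-m^2=-\phi_{1+r}\phi_{1-r},\quad & Y&=\langle\sigma_y^0\sigma_y^r\rangle=D_r(z^{-2}\phi).
\end{aligned}
\end{equation}
At $T=0$ and $0<\lambda<\infty$ one has $0<m<1$.

We will need that this state has full rank for $T>0$ and at the critical point. A block of consecutive spins is in a fermionic Gaussian state with eigenvalues $\prod_j(1\pm\varsigma_j)/2$, where the $\varsigma_j$ are the singular values of a finite Toeplitz matrix with symbol $\phi/z$. For $T>0$ we have $|\phi|<1$, so $\varsigma_j<1$. At the critical point $|\phi|=1$, and $\varsigma_j=1$ would make $\phi$ a ratio of trigonometric polynomials. This is impossible because $\phi$ has a jump at $z=1$.

\subsection{Figures of merit for quantum correlations}
Using natural logarithms, the QD with spin $B$ measured is
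\begin{equation}
\D=\mathcal S(\varrho_B)-\mathcal S(\varrho_{AB})+\min\sum_ip_i\,\mathcal S(\varrho_{A|i}),
\end{equation}
where $\mathcal S$ is the von Neumann entropy and $p_i$, $\varrho_{A|i}$ are the outcome probabilities and conditional states. Label the $\sigma_z$ basis states $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ by $0,1,2,3$. Consider a real state whose only non-zero entries lie on the diagonal and antidiagonal, with $|X|\ge|Y|$. Chen {\it et al.}~\cite{chen} showed that measuring $\sigma_x$ attains the minimum, among both projective and generalized measurements, if
\begin{equation}
\label{criterion}
\left|\sqrt{\varrho_{00}\varrho_{33}}-\sqrt{\varrho_{11}\varrho_{22}}\right|\le|\varrho_{03}|+|\varrho_{12}| .
\end{equation}
For general states of this form the optimal measurement need not lie along any coordinate axis~\cite{chen}.

Throughout, a prime on a function of $\lambda$ denotes $\partial_\lambda$. We fix any compact interval $I\subset(0,\infty)$ with $1$ in its interior, and define the ETCP, $\lambda_{T_c}$, as any point where $\D'$ attains its maximum over $I$.

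\section{The optimal measurement: Lee-Yang considerations}
\label{leeyang}
The argument of this section does not use exact solvability, so we consider any finite system with
\begin{equation}
\label{SF}
\mathcal H=-\sum_{i<j}\left(J^x_{ij}\sigma_x^i\sigma_x^j+J^y_{ij}\sigma_y^i\sigma_y^j+J^z_{ij}\sigma_z^i\sigma_z^j\right)-\sum_ih_i\sigma_z^i,\qquad J^x_{ij}\ge\max(|J^y_{ij}|,|J^z_{ij}|),
\end{equation}
and arbitrary real fields $h_i$. This includes Eq.~(\ref{XY}), as well as transverse field Ising and $XY$ ferromagnets in any dimension, with long-range or random couplings.

\medskip\noindent{\bf Result 1.} {\it For every pair of spins in a thermal state of Eq.~(\ref{SF}), and in any limit of such states, measuring $\sigma_x$ is optimal and
\begin{equation}
\label{closed}
\D=h(m_B)-\mathcal S(\varrho_{AB})+h\Big(\sqrt{m_A^2+X^2}\Big).
\end{equation}
Here $m_{A},m_B$ are the magnetizations along $z$, and $h(t)$ is the entropy of a qubit whose Bloch vector has length $|t|$.}\medskip

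The off-diagonal elements of $-\mathcal H$ are $J^x\pm J^y\ge0$, so $\varrho_{AB}$ has non-negative entries. Parity confines them to the diagonal and antidiagonal, and hence $X=2(\varrho_{03}+\varrho_{12})\ge|Y|$. It remains to prove Eq.~(\ref{criterion}).

To an operator $O$ we associate the polynomial $P_O=\sum_{s,t}O_{st}\prod_i\mu_i^{s_i}\tau_i^{t_i}$, where $s,t$ are bit strings in the $\sigma_z$ basis. Call a polynomial {\it stable} if it has no zero when all its variables have positive real part. Thermal states of Eq.~(\ref{SF}) and their partial traces are stable. This is the Lee-Yang theorem of Asano~\cite{asano} and of Suzuki and Fisher~\cite{suzuki} in a rotated basis; see Ref.~\cite{wong} for its operator form. We recall the proof so that the conventions can be checked.

Operator products and partial traces are built from contractions $A+B\mu+C\tau+D\mu\tau\mapsto A+D$. Substitute $\mu=\tau=(1-t)/(1+t)$ in a stable polynomial and multiply by $(1+t)^2$. The result is a quadratic in $t$ without zeros in $|t|<1$. Its constant term $c_0=A+B+C+D$ is therefore non-zero and at least as large in modulus as its leading coefficient $c_2=A-B-C+D$. Thus $c_0+\theta c_2$ is stable for $0<\theta<1$. By Hurwitz's theorem, $A+D=(c_0+c_2)/2$ is stable or identically zero, and the same alternative is preserved under limits.

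By the Trotter formula it now suffices to check elementary gates. A field gives $e^{\theta}+e^{-\theta}\mu\tau$ with real $\theta$, which is stable. The allowed couplings are non-negative combinations of $(J^x,J^y,J^z)=(1,\pm1,\pm1)$. For $(1,1,1)$ and $0<\theta<1$, the gate $1+\theta\,\vec\sigma^1\!\cdot\vec\sigma^2$ gives
\begin{equation}
(1-\theta)(1+\mu_1\tau_1)(1+\mu_2\tau_2)+2\theta(1+\mu_1\tau_2)(1+\mu_2\tau_1).
\end{equation}
A zero would make the cross-ratio $(\mu_1,\mu_2;-1/\tau_1,-1/\tau_2)$ negative, so that the two pairs interlace on a circle or line. They cannot, since the imaginary axis separates them. The other three couplings follow by transposing one spin ($\mu_1\leftrightarrow\tau_1$) or conjugating it with $\sigma_x$ ($\mu_1,\tau_1\to1/\mu_1,1/\tau_1$). Both operations preserve stability.

We can now make the connection with the QD. Set $\tau_A=\mu_A$ and $\tau_B=\mu_B$ in the polynomial of $\varrho_{AB}$, which becomes
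\begin{equation}
P=\varrho_{00}+\varrho_{11}\mu_B^2+\varrho_{22}\mu_A^2+\varrho_{33}\mu_A^2\mu_B^2+X\mu_A\mu_B .
\end{equation}
For $T>0$ the diagonal entries are positive, so we may choose $|\mu_A\mu_B|^2=\varrho_{00}/\varrho_{33}$ and $|\mu_A/\mu_B|^2=\varrho_{11}/\varrho_{22}$. In terms of the phases $\theta_A,\theta_B$ of the two variables,
\begin{equation}
\frac{P}{\mu_A\mu_B}=X+2\sqrt{\varrho_{00}\varrho_{33}}\cos(\theta_A+\theta_B)+2\sqrt{\varrho_{11}\varrho_{22}}\cos(\theta_A-\theta_B).
\end{equation}
This is real, positive at the origin, and without zeros for $|\theta_A|,|\theta_B|<\pi/2$. It is therefore positive on that square. The limits $\theta_A=\pm\theta_B\to\pi/2$ give exactly Eq.~(\ref{criterion}), and the inequality passes to limits of states. Both outcomes of $\sigma_x$ leave $A$ with a Bloch vector $(\pm X,0,m_A)$, which proves Eq.~(\ref{closed}). Related inequalities are known for four-terminal counts of perfect matchings~\cite{cai}.

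For the infinite chain the eigenvalues of $\varrho_{AB}$ are
\begin{equation}
\tfrac14[1-m^2-Z\pm(X+Y)],\qquad\tfrac14\big[1+m^2+Z\pm\sqrt{4m^2+(X-Y)^2}\big].
\end{equation}
The right side of Eq.~(\ref{closed}) is analytic in $(m,X,Y,Z)$ wherever the state has full rank. It vanishes together with its gradient at $X=Y=Z=0$, and it is even in $(X,Y)$. For $m$ in a compact subset of $(0,1)$ and small correlators, with $N=|Y|+|Z|$, Taylor expansion gives
\begin{equation}
\label{taylor}
\D=A(m)X^2+O\big(X^4+|X|N+N^2\big),\qquad A(m)=\frac14\left[\frac1{1-m^2}-\frac{\mathrm{artanh}\,m}m\right]>0 .
\end{equation}
The coefficient agrees with Ref.~\cite{huang}. By analyticity the expansion also holds for complex arguments and can be differentiated. With $N_1=|Y'|+|Z'|$,
\begin{equation}
\label{taylor1}
\D'=2A(m)XX'[1+O(X^2)]+O\big(N|X'|+(|X|+N)N_1+(X^2+N^2)|m'|\big).
\end{equation}

\section{Long-range discord at finite temperature}
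\label{longrange}
From now on $T$ is small. Positive constants $c,C$ may change from line to line and depend on $\gamma$ and $I$, and $f\asymp g$ means $cg\le f\le Cg$. All estimates hold on a slightly larger interval than $I$. We put
\begin{equation}
\eta=T+|\delta|,\qquad\rho=\eta+|k|,\qquad u=\delta/T,\qquad L=\ln(1/\eta),
\end{equation}
with $|k|\le\pi$, and we let $\eta_0$ be a sufficiently small constant. Two observations are used repeatedly.

First, Eq.~(\ref{eps}) gives $\varepsilon^2+T^2\asymp\rho^2$, while the derivatives of $\varepsilon^2$ in $\lambda$ and $k$ are $O(\rho)$. Move $\lambda$ and $k$ into the complex plane by at most $c\rho$, keeping $\eta$ and $\rho$ at their values for the real point. Then $t=\varepsilon^2$ still satisfies $\mathrm{Re}(t+T^2)\asymp|t+T^2|\asymp\rho^2$. For every such $t$ the series in Eq.~(\ref{W}) gives
\begin{equation}
\label{basic}
\mathrm{Re}\,W>0,\qquad|W|\asymp\rho^{-1},\qquad|\partial_t^jW|\le C\rho^{-1-2j}\quad(j\le2).
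\end{equation}

Second, {\it if $m,X,Y,Z$ and their first two derivatives are bounded on an interval, then $\D'$ is bounded on any smaller one}, even where eigenvalues approach zero. Indeed, Eq.~(\ref{closed}) combines the entropies of three density matrices $\varrho(\lambda)$ with bounded second derivatives. Let $\psi$ be an eigenvector with eigenvalue $p$ at a given coupling. The function $\langle\psi|\varrho(\lambda)|\psi\rangle$ is non-negative with bounded second derivative, so its slope at that coupling is $O(\sqrt p)$. Hence $\mathcal S'=-\sum_\psi\langle\psi|\varrho'|\psi\rangle\ln p=O(1)$.

\subsection{Fixed separation (T$\to$0)}
\label{fixed}
Equations~(\ref{corr}) and (\ref{closed}) express $\D$ through finitely many $\phi_n$. Let $\phi_n^c$ be their values at $\lambda=1$, $T=0$. Let $f_r(t)$ be the expression for $\D$ evaluated at $\phi_n=\phi_n^c+t$ for all $n$. It is analytic near $t=0$, since the critical state has full rank. We write $f_r(t)=f_r(0)+B_1t+B_2t^2/2+\dots$.

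\medskip\noindent{\bf Result 2.} {\it For every $r$ with $B_1>0$, as $T\to0$,
\begin{equation}
\label{law1}
\lambda_{T_c}=1+K_rT^2\ln^2T+O(T^2|\ln T|),\qquad K_r=\frac{4\pi}{21\zeta(3)\gamma}\frac{B_2}{B_1}.
\end{equation}
The condition $B_1>0$ holds for all sufficiently large $r$, and $K_r\sim\dfrac{2\pi^2}{21\zeta(3)}\dfrac r\gamma\approx0.78\,\dfrac r\gamma$ as $r\to\infty$.}\medskip

In deriving Eq.~(\ref{law1}), constants may depend on $r$. All the $\phi_n$ share one singular part. For $\eta\le\eta_0$ write
\begin{equation}
\phi_n=s+\psi_n,\qquad s=\delta\int_{-\pi}^\pi\frac{dk}{2\pi}\,W(\delta^2+\gamma^2k^2).
\end{equation}
The even part in $k$ of $q(e^{ik})e^{-ink}$ is $\delta+O(k^2)$, and $\varepsilon^2-\delta^2-\gamma^2k^2=O(\rho^3)$. By Eq.~(\ref{basic}), the integrand of $\psi_n$ is $O(\rho)$ on a disc of radius $c\rho$ in $\lambda$. Cauchy's estimate followed by integration over $k$ gives $\psi_n'=O(1)$ and $\psi_n''=O(L)$.

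For $|k|\ge\eta$ we have $W(\delta^2+\gamma^2k^2)=1/(\gamma|k|)+O(\eta^2/|k|^3)$, and the remaining contributions to $s'$ are bounded. In $s''$ we extend the integral to the real line, at a cost $O(1)$, and integrate Eq.~(\ref{W}) term by term. Thus
\begin{equation}
s'=\frac L{\pi\gamma}+O(1),\qquad s''=-\frac{6\delta}{\gamma T^2}\Sigma(u)+O(1),\qquad\Sigma(u)=\sum_{n\ge0}\frac{\omega_n^2}{(u^2+\omega_n^2)^{5/2}} .
\end{equation}
Here $\Sigma(u)\asymp(1+|u|)^{-2}$ and $\Sigma(u)=7\zeta(3)/(8\pi^3)+O(u^2)$. In particular $m'=O(L)$. Since $\phi_n=\phi_n^c+O(T)$ at $\lambda=1$, we also have $\phi_n-\phi_n^c=O(\eta L)$. The chain rule now gives
\begin{equation}
\label{chain}
\D'=\frac{B_1L}{\pi\gamma}+O(1),\qquad
\D''=\frac{B_2L^2}{\pi^2\gamma^2}-[B_1+O(\eta L)]\frac{6\delta}{\gamma T^2}\Sigma(u)+O(L).
\end{equation}

Thus $\D'$ diverges at $\lambda=1$ as $T\to0$. Outside any fixed neighborhood of $1$ the $\phi_n$ have bounded derivatives, so $\D'$ is bounded there by the second observation. It follows that $\lambda_{T_c}\to1$ and that $\D''(\lambda_{T_c})=0$. Equation~(\ref{chain}) then forces $|\delta|/\eta^2=O(L^2)$, so $|\delta|/\eta\to0$. Consequently $L=\ln(1/T)+o(1)$ and $u=O(T\ln^2T)$. Substituting these back into $\D''=0$ gives Eq.~(\ref{law1}).

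To evaluate $B_1$ and $B_2$ at long range we use Ehrhardt's theorem for one Fisher-Hartwig singularity (see Theorem~1.1 of Ref.~\cite{dik}). Let $V=V_+V_-$ be smooth, with Wiener-Hopf factors normalized by $V_+(0)=V_-(\infty)=1$. If $\beta_++\beta_->-1$ and neither exponent is a negative integer, then
\begin{equation}
\label{FH}
D_r\big[(1-z)^{\beta_+}(1-1/z)^{\beta_-}V\big]\sim E_V\,V_+(1)^{-\beta_-}V_-(1)^{-\beta_+}\,\frac{G(1+\beta_+)G(1+\beta_-)}{G(1+\beta_++\beta_-)}\,r^{\beta_+\beta_-},
\end{equation}
where $G$ is the Barnes function and $E_V\neq0$ depends only on $V$. The critical symbol has $(\beta_+,\beta_-)=(\frac12,-\frac12)$ and $V=[(1-bz)/(1-b/z)]^{1/2}$, so $V_+(1)V_-(1)=1$. Multiplying it by $z^{-2}$ changes the exponents to $(-\frac32,\frac32)$.

Adding $t$ to all coefficients of a symbol $f$ changes $D_r(f)$ into $D_r(f)+tD_{r-1}(|1-z|^2f)$, as one sees by taking differences of consecutive rows and columns. The factor $|1-z|^2$ raises both exponents by one. Put $t=\theta/r$ with complex $|\theta|\le1$. Since $G(5/2)/G(1/2)=\Gamma(3/2)\Gamma(1/2)=\pi/2$ and $G(3)=1$, Eq.~(\ref{FH}) gives
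\begin{equation}
X=X_c\left[1+\frac\pi2\theta+o(1)\right],\qquad |X_c|\asymp r^{-1/4},\qquad Y=O(r^{-9/4}).
\end{equation}
Also $m=m_c+O(1/r)$, and $Z=O(r^{-2})$ because $\phi_n^c=O(1/|n|)$. By Eq.~(\ref{taylor}), $f_r(\theta/r)/[A(m_c)X_c^2]$ converges uniformly to $(1+\pi\theta/2)^2$. Its Taylor coefficients converge too, so $B_1>0$ for large $r$ and $B_2/B_1\sim\pi r/2$. This completes the proof of Result 2.

\subsection{Growing separation (r$\to\infty$)}
The relevant variables are now
\begin{equation}
x=\frac{rT}\gamma,\qquad y=\frac r\xi,\qquad\frac1\xi=-\int_{-\pi}^\pi\frac{dk}{2\pi}\ln\tanh\frac\varepsilon{2T},
\end{equation}
where $\xi$ is the thermal correlation length for $\lambda\ge1$~\cite{mccoy}.

\medskip\noindent{\bf Result 3.} {\it Let $T\to0$ and $r\to\infty$.

(a) If $x\to\infty$ and $T\ln r\to0$, then $\xi(\lambda_{T_c})/r\to2$ and
\begin{equation}
\label{law2}
\lambda_{T_c}=1+T\left[\ln x+\frac12\ln\ln x+\frac12\ln\frac8\pi+o(1)\right].
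\end{equation}
The peak has a Gumbel profile: $\D'(\lambda_{T_c}+Tv)/\D'(\lambda_{T_c})\to\exp(1-v-e^{-v})$ for bounded $v$.

(b) If $x$ stays bounded, then $\lambda_{T_c}=1+O(1/r)$.

(c) If $T\ln r\to\Delta(\lambda_*)$ for an interior point $\lambda_*>1$ of $I$, then $\lambda_{T_c}\to\lambda_*$.}\medskip

The proof rests on the following estimates, established in Sec.~\ref{uniform}. There is a constant $R$ such that, for $r\eta\ge R$ and $j=0,1,2$,
\begin{gather}
\label{U1}
X=\M e^{-y}(1+\mathcal E),\quad\M\asymp\eta^{1/4},\quad\partial_\lambda^j\M=O(\eta^{1/4-j}),\quad\partial_\lambda^j\mathcal E=O(\eta^{-j}e^{-cr\eta})\qquad(\lambda\ge1),\\
\label{U2}
\partial_\lambda^jY,\ \partial_\lambda^jZ=O(\eta^{1/4-j}e^{-cr\eta})\quad(\text{all }\lambda),\qquad\partial_\lambda^jX=O(\eta^{1/4-j}e^{-cr\eta})\quad(\lambda\le1).
\end{gather}
The amplitude $\M$ does not depend on $r$.

We also need the behavior of $y$ for $\lambda\ge1$. Its derivative is $y'=-(r/T)\int\frac{dk}{2\pi}\,\varepsilon'/\sinh(\varepsilon/T)$. For $0\le\delta\le\eta_0$ we have $\varepsilon-\delta\asymp k^2/(\delta+|k|)$ and $\varepsilon'=O((\delta+k^2)/\varepsilon)$. These give
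\begin{equation}
\label{y1}
y\asymp x\sqrt{1+u}\,e^{-u},\qquad|y'|\le C\min(r,y/T).
\end{equation}
When $\delta\to0$ and $u\to\infty$ the integrals are dominated by $|k|\lesssim\sqrt{\delta T}$. There $\varepsilon-\delta\sim\gamma^2k^2/(2\delta)$ and $\varepsilon'\to1$, so Laplace's method gives
\begin{equation}
\label{y2}
y\sim x\sqrt{2u/\pi}\,e^{-u},\qquad y'\sim-y/T .
\end{equation}
For every $\lambda\ge1$, restricting the integral to a window of width $T$ about the minimum of $\varepsilon$ gives $y\ge crTe^{-\Delta/T}$. When $\delta$ is bounded away from zero, $y$, $y'$ and $y''$ are $O(rT^{-2}e^{-\Delta/T})$.

Suppose that $|\delta|\le\eta_0$ and $r\eta\ge R$. The correlators are then small, so we may insert Eqs.~(\ref{U1}) and (\ref{U2}) into Eq.~(\ref{taylor1}). We use $X'=-y'X+O(\eta^{-3/4})$ for $\lambda\ge1$, together with $m'=O(L)$ and $|y'|e^{-cr\eta}\le C/\eta$. The outcome is
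\begin{equation}
\label{master}
\D'=\begin{cases}-2A(m)\M^2y'e^{-2y}\,[1+O(\eta^{1/2})]+O(\eta^{-1/2}),&\lambda\ge1,\\[2pt] O(\eta^{-1/2}),&\lambda\le1.\end{cases}
\end{equation}
In cases (a) and (b) we have $T\ln r\to0$, so $y,y',y''\to0$ for $\delta\ge\eta_0/2$. Equations~(\ref{U1}) and (\ref{U2}) and the second observation then show that $\D'=O(1)$ for $|\delta|\ge\eta_0$.

{\it Case (a).} Here $r\eta\ge R$ on all of $I$. Let $u_*$ be the large root of $x\sqrt{2u/\pi}\,e^{-u}=1/2$, so that
\begin{equation}
u_*=\ln x+\tfrac12\ln\ln x+\tfrac12\ln(8/\pi)+o(1),\qquad Tu_*\to0 .
\end{equation}
Put $u=u_*+v$. For bounded $v$, Eq.~(\ref{y2}) gives $2y\sim e^{-v}$. The factor $A(m)\M^2$ is constant up to a relative error $o(1)$, because $m\to m_c$ and $\M'/\M=O(1/\eta)$ with $T/\eta\to0$. Hence
\begin{equation}
\label{gumbel}
\sqrt T\,\D'=\Lambda\left[\exp(-v-e^{-v})+o(1)\right],\qquad\Lambda\asymp\sqrt{u_*}\to\infty,
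\end{equation}
where $\Lambda$ does not depend on $v$. For all $0\le\delta\le\eta_0$, Eqs.~(\ref{y1}) and (\ref{master}) give
\begin{equation}
\frac{\sqrt T\,|\D'|}{\Lambda}\le C\sqrt{\frac{1+u}{u_*}}\;ye^{-2y}+o(1),\qquad y\asymp\sqrt{\frac{1+u}{u_*}}\;e^{-v}.
\end{equation}
The ratio $(1+u)/u_*$ lies between $c/(1+|v|)$ and $C(1+|v|)$, so this bound is uniformly small for large $|v|$. On the rest of $I$ we have $\sqrt T\,\D'=O(1)$. The maximum therefore occurs at bounded $v$. The profile in Eq.~(\ref{gumbel}) has its unique maximum at $v=0$, where $y\to1/2$, which proves (a).

{\it Case (b).} Constants may now depend on the bound on $x$. Equations~(\ref{y1}) and (\ref{master}) give $y\le C$ and $|\D'|\le C\eta^{-1/2}$ whenever $r\eta\ge R$. Choose a large constant $K$. By Eqs.~(\ref{taylor}), (\ref{U1}) and (\ref{U2}), for large $r$,
\begin{equation}
\D(1+K/r)\ge c\sqrt{K/r},\qquad\D(1-K/r)\le Ce^{-cK}\sqrt{K/r}.
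\end{equation}
With $K$ fixed, the mean value theorem gives $\max\D'\ge c\sqrt r$. At the maximum, then, either $r\eta<R$ or $C\eta^{-1/2}\ge c\sqrt r$. In both cases $\eta=O(1/r)$.

{\it Case (c).} Fix a small $d>0$. For $1\le\lambda\le\lambda_*-d$, the variable $y$ is exponentially large in $1/T$, and so is $rT$. Equations~(\ref{U1}), (\ref{U2}), (\ref{taylor}) and (\ref{taylor1}) then show that $\D,\D'\to0$ uniformly for $\lambda\le\lambda_*-d$. For $\lambda\ge\lambda_*+d/2$ we have $y,y',y''\to0$, so $\D'$ stays bounded for $\lambda\ge\lambda_*+d$.

At $\lambda_*+d$ we have $Y,Z\to0$, while $X\ge c$ and $m\ge c$ with $c$ independent of $d$. A state has zero QD only if the operators $\Tr_A[(O\otimes1)\varrho_{AB}]$ all commute~\cite{dakic}. Here they include multiples of $1+m\sigma_z$ and $X\sigma_x$, which do not. By continuity and compactness, $\D(\lambda_*+d)\ge c$ for small $T$, again with $c$ independent of $d$. Hence $\liminf\max\D'\ge c/(2d)$ for every small $d$. The maximum therefore diverges, whereas $\D'$ is bounded outside each neighborhood of $\lambda_*$. This proves (c).

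The same estimates bear on factorization. For $\gamma<1$ the QD at $\lambda_f$ is independent of $r$ at $T=0$, and this feature was reported to persist at small temperatures~\cite{tomasello,campbell}. Equations~(\ref{taylor}), (\ref{U1}) and (\ref{U2}) show that it can do so only over a finite range, since at any small $T>0$ the QD is positive for large $r$ and tends to zero. As in case (c), it stays of order one if $T\ln r$ tends to a limit below $\lambda_f-1$, and it vanishes if the limit is above that value.

\section{Uniform asymptotics of the correlators}
\label{uniform}
We now prove Eqs.~(\ref{U1}) and (\ref{U2}). The form of the leading term is known~\cite{mccoy,sachdev}; what we need is an error bound that is uniform and can be differentiated. Fix a real coupling $\lambda_0$ and its value of $\eta$, and let $\lambda$ range over the complex disc $|\lambda-\lambda_0|\le c\eta$. It suffices to prove the bounds with $j=0$ on this disc, since Cauchy's estimate then gives the others. We work with the weight $w$, which has no winding in either phase, and treat $q$ as a polynomial insertion.

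We begin with the coefficients $g_n=g_{-n}$ of $g=\ln w$, and claim that
\begin{equation}
\label{gn}
g_n=\frac{e^{-n\eta}}{2n}+O\big(\eta e^{-cn\eta}+e^{-cn}\big),\qquad n\ge1 .
\end{equation}
For $\eta\ge\eta_0$ this holds because $g$ is bounded and analytic in a fixed strip, by Eq.~(\ref{basic}). For $\eta\le\eta_0$ write
\begin{equation}
g=-\tfrac12\ln(\cosh\eta-\cos k)-\tfrac12\ln\ell+\ln\!\left[w\sqrt{\varepsilon^2+T^2}\right]-\tfrac12\ln\frac{\varepsilon^2+T^2}{\ell\,(\cosh\eta-\cos k)} .
\end{equation}
The first term gives the leading part of Eq.~(\ref{gn}), and the second is bounded and analytic in a fixed strip. In the strip $|\mathrm{Im}\,k|\le c\eta$, the arguments of the last two logarithms are products of powers of factors with positive real part. They have modulus $\asymp1$ and equal $1+O(\eta^2/\rho^2)$. These two terms are thus $O(\eta^2/\rho^2)$, and shifting the contour bounds their coefficients by $C\eta e^{-cn\eta}$.

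Define $w_+(z)=\exp\sum_{n\ge1}g_nz^n$, $E=\exp\sum_{n\ge1}ng_n^2$ and $S(z)=w_+(z)/w_+(1/z)$. Let $\kappa$ be a sufficiently small constant multiple of $\eta$. Equation~(\ref{gn}) gives
\begin{equation}
\label{wplus}
|E|\asymp\eta^{-1/4},\qquad|w_+(z)|\asymp(\eta+|1-z|)^{-1/2}\quad\text{for }|z|\le e^{4\kappa}.
\end{equation}
In particular $|S|\asymp1$ for $e^{-4\kappa}\le|z|\le e^{4\kappa}$. Parseval's identity for $z\,\partial_zS=S\sum_{n\ge1}ng_n(z^n+z^{-n})$ on the two boundary circles yields $\sum_nn^2|S_n|^2e^{8\kappa|n|}\le C/\eta$. For $r\eta\ge1$ it follows, using the Cauchy-Schwarz inequality for the first bound, that
\begin{equation}
\label{tails}
\chi\equiv\sum_{n>r}|S_{-n}|e^{\kappa n}\le Ce^{-\kappa r},\qquad\sum_{n>r}n|S_{-n}|^2\le Ce^{-\kappa r}.
\end{equation}

The Geronimo-Case-Borodin-Okounkov formula~\cite{bo} states that $D_r(w)=e^{rg_0}E\det(1-\mathcal K)$, with $\mathcal K_{ij}=\sum_{l\ge1}S_{-i-l}S_{-j-l}$ for $i,j\ge r$. The second sum in Eq.~(\ref{tails}) bounds the trace norm of $\mathcal K$. Therefore
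\begin{equation}
\label{Dw}
q_0^rD_r(w)=e^{-r\Omega}E\,[1+O(e^{-\kappa r})],\qquad\Omega=-g_0-\ln q_0 .
\end{equation}

Next we need the monic polynomial $\Phi_r$ of degree $r$ for which $(w\Phi_r)_j=0$ when $0\le j<r$. It exists because $\mathrm{Re}\,w>0$ on the unit circle. We estimate it by the classical Wiener-Hopf argument~\cite{baxter}. Let $P_r(z)=z^r\Phi_r(1/z)$. Since $w(z)=w(1/z)$, the coefficients $1,\dots,r$ of $wP_r$ vanish. Dividing $wP_r$ by $e^{g_0}w_+(1/z)$, we may therefore write
\begin{equation}
\label{WH}
w_+P_r=U+z^{r+1}SV,
\end{equation}
where $U$ contains only powers $\le0$ and $V$ only powers $\ge0$, both with summable coefficients. The left side is analytic in the disc and equals $1$ at the origin. After division by $z^{r+1}S$ it contains only negative powers. These two facts, together with $(1/S)_n=S_{-n}$, give
\begin{equation}
U_{-l}=\delta_{l0}-\sum_{j\ge0}S_{-r-1-j-l}V_j,\qquad V_j=-\sum_{l\ge0}S_{-r-1-j-l}U_{-l}.
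\end{equation}
In the $\ell^1$ norm of coefficients, $\sum_j|V_j|e^{\kappa(r+1+j)}\le\chi\|U\|$ and $\|U-1\|\le\chi^2\|U\|$. Choose $R$ so that $\chi\le1/2$ for $r\eta\ge R$, which gives $\|U\|\le2$. Evaluating Eq.~(\ref{WH}) on $|z|=e^\kappa$ and using the maximum principle, we find
\begin{equation}
\label{P}
w_+(z)P_r(z)=1+O(e^{-\kappa r}),\qquad|z|\le e^\kappa .
\end{equation}
It follows that, for bounded $z$,
\begin{equation}
\label{Phi}
|\Phi_r(z)|\le C\max(|z|,e^{-\kappa})^r(\eta+|1-z|)^{1/2}.
\end{equation}
For $|z|\ge e^{-\kappa}$ this is immediate from Eqs.~(\ref{wplus}) and (\ref{P}). Inside that circle it follows from the maximum principle for $w_+\Phi_r$.

We restore $q$ with Christoffel's formula~\cite{brezin},
\begin{equation}
D_r[(z-s)(z-t)w]=D_r(w)\,\frac{\Phi_{r+1}(s)\Phi_r(t)-\Phi_r(s)\Phi_{r+1}(t)}{s-t}.
\end{equation}
It is obtained by appending $s,t$ to one Vandermonde factor in Heine's integral for $D_r$ and expanding in the $\Phi_n$. We apply it to $X$ directly, and to $Y$ after the substitution $z\to1/z$:
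\begin{align}
\label{Xf}
X&=q_0^rD_r(w)\,\frac{aP_r(a)P_{r+1}(b)-bP_{r+1}(a)P_r(b)}{a-b},\\
\label{Yf}
Y&=q_0^rD_r(w)\,\frac{\Phi_{r+1}(a)\Phi_r(b)-\Phi_r(a)\Phi_{r+1}(b)}{a-b}.
\end{align}

For $\lambda_0\le1+\eta_0$ the roots are analytic in $\lambda$ with bounded derivatives, and $|a-b|\ge c$, $|1-a|\le C\eta$, $|b|\le e^{-2\kappa}$. For $\lambda_0\ge1+\eta_0$ we have $\eta\asymp1$, and both roots lie in $|z|\le e^{-2\kappa}$. They may then coincide. The quotients are polynomials in $(a,b)$, however, so in this range the estimates below can be made on $|a|=e^{-\kappa}$, $|b|=e^{-2\kappa}$ and extended inward by the maximum principle.

To control the exponential factor, note that $\partial_\lambda\varepsilon^2=O(\eta+k^2)$. Equation~(\ref{basic}) then gives $|\Omega'|\le C\int dk\,(\eta+k^2)/\rho^2\le C$. At real couplings, Jensen's formula for $\int dk\ln|q|$ gives
\begin{equation}
\Omega=\xi^{-1}+\ln\max(1,|a|).
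\end{equation}
After shrinking the $\lambda$ disc by a constant factor we therefore have $|e^{-\Omega}|\max(1,|a|)\le e^{\kappa/2}$ on it. The four correlator bounds now follow.

For $\lambda_0\ge1$ we may assume $|a|\le e^\kappa$ on the disc. Equations~(\ref{Dw}), (\ref{P}) and (\ref{Xf}) give Eq.~(\ref{U1}) with
\begin{equation}
\M=\frac E{w_+(a)w_+(b)} .
\end{equation}
This is analytic in $\lambda$, positive at real couplings, and of modulus $\asymp\eta^{1/4}$ by Eq.~(\ref{wplus}).

For $\lambda_0\le1$ we have $\Omega(\lambda_0)\ge c\eta$, because $\ln a\ge c|\delta|$ and because $\xi^{-1}\ge cT$ when $|\delta|\le T$. Thus $\mathrm{Re}\,\Omega\ge c\eta$ on a small enough disc. Equation~(\ref{Phi}) at $z=1/a$ gives $|P_r(a)|\le C\eta^{1/2}\max(1,|a|e^{-\kappa})^r$. Equation~(\ref{Xf}) then yields $|X|\le C\eta^{1/4}e^{-cr\eta}$.

For any $\lambda_0$, Eqs.~(\ref{Dw}), (\ref{Phi}) and (\ref{Yf}) give
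\begin{equation}
|Y|\le C\eta^{1/4}\left[|e^{-\Omega}|\max(1,|a|)\right]^re^{-\kappa r}\le C\eta^{1/4}e^{-\kappa r/2}.
\end{equation}

Finally, $q=O(\rho)$ and Eq.~(\ref{basic}) give $\partial_k\phi=O(1/\rho)$ for $|\mathrm{Im}\,k|\le\kappa$. By Parseval's identity, $n^2|\phi_n|^2e^{2\kappa|n|}\le C/\eta$. Hence $|Z|\le C\eta e^{-2\kappa r}$ for $r\eta\ge R$, which completes the proof of Eq.~(\ref{U2}).

\section{Conclusions}
\label{concl}
The Lee-Yang property fixes the optimal measurement for the QD in the ferromagnets of Eq.~(\ref{SF}), so that their QD is an explicit function of one- and two-spin correlators. For the $XY$-model this allowed us to derive the drift of the ETCP. At a fixed large separation the drift is proportional to $T^2\ln^2T$, so no choice of $\alpha$ and $\nu$ makes Eq.~(\ref{ansatz}) asymptotically exact. When $rT\to\infty$ and $T\ln r\to0$ the drift is linear in $T$ up to a logarithm, and the peak marks the coupling at which the correlation length is twice the separation. When $T\ln r$ has a positive limit, within the range of gaps covered by $I$, the peak no longer approaches the critical point.

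The exponents fitted in Ref.~\cite{campbell} lie between these quadratic and linear behaviors, which suggests that they are effective exponents of the crossover. We have not determined the crossover function: for $rT$ of order one we have proved only that the drift is $O(T)$. We also have no explicit value for the separation beyond which $B_1>0$, although for any given $r$ this condition involves only finitely many ground-state correlators.

\begin{thebibliography}{99}
\bibitem{book} S. Sachdev, {\it Quantum Phase Transitions} (Cambridge University Press, 1999).
\bibitem{discord} H. Ollivier and W. H. Zurek, Phys. Rev. Lett. {\bf 88}, 017901 (2001); L. Henderson and V. Vedral, J. Phys. A {\bf 34}, 6899 (2001).
\bibitem{maziero} J. Maziero, H. C. Guzman, L. C. C\'eleri, M. S. Sarandy, and R. M. Serra, Phys. Rev. A {\bf 82}, 012106 (2010).
\bibitem{werlang} T. Werlang, G. A. P. Ribeiro, and G. Rigolin, Phys. Rev. A {\bf 83}, 062334 (2011).
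\bibitem{tomasello} B. Tomasello, D. Rossini, A. Hamma, and L. Amico, arXiv:1012.4270.
\bibitem{cakmak} B. \c{C}akmak, G. Karpat, and Z. Gedik, arXiv:1206.1019.
\bibitem{campbell} S. Campbell, J. Richens, N. Lo Gullo, and Th. Busch, arXiv:1309.1052.
\bibitem{ribeiro} G. A. P. Ribeiro and G. Rigolin, arXiv:2406.10178.
\bibitem{huang} Y. Huang, Phys. Rev. B {\bf 89}, 054410 (2014), arXiv:1307.6034.
\bibitem{chen} Q. Chen, C. Zhang, S. Yu, X. X. Yi, and C. H. Oh, Phys. Rev. A {\bf 84}, 042313 (2011), arXiv:1102.0181.
\bibitem{mccoy} E. Barouch and B. M. McCoy, Phys. Rev. A {\bf 3}, 786 (1971).
\bibitem{sachdev} S. Sachdev, Nucl. Phys. B {\bf 464}, 576 (1996), arXiv:cond-mat/9509147.
\bibitem{suzuki} M. Suzuki and M. E. Fisher, J. Math. Phys. {\bf 12}, 235 (1971).
\bibitem{asano} T. Asano, J. Phys. Soc. Jpn. {\bf 29}, 350 (1970).
\bibitem{wong} B. Wong, S. Bravyi, D. Gosset, and Y. Liu, arXiv:2602.03605.
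\bibitem{cai} J.-Y. Cai and T. Liu, {\it Counting perfect matchings and the eight-vertex model}, in Proceedings of ICALP 2020.
\bibitem{dik} P. Deift, A. Its, and I. Krasovsky, Ann. Math. {\bf 174}, 1243 (2011), arXiv:0905.0443; the theorem is due to T. Ehrhardt, Oper. Theory Adv. Appl. {\bf 124}, 217 (2001).
\bibitem{dakic} B. Daki\'c, V. Vedral, and \v{C}. Brukner, Phys. Rev. Lett. {\bf 105}, 190502 (2010).
\bibitem{bo} J. S. Geronimo and K. M. Case, J. Math. Phys. {\bf 20}, 299 (1979); A. Borodin and A. Okounkov, Integr. Equ. Oper. Theory {\bf 37}, 386 (2000).
\bibitem{baxter} G. Baxter, Trans. Amer. Math. Soc. {\bf 99}, 471 (1961).
\bibitem{brezin} For the real-line form see G. Szeg\H{o}, {\it Orthogonal Polynomials} (American Mathematical Society, 1975), and E. Br\'ezin and S. Hikami, Commun. Math. Phys. {\bf 214}, 111 (2000).
\end{thebibliography}
\end{document}
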